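# Nonperturbative steady-state theory of electron drag on polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing theories of the drag potential that a drifting fermion gas exerts on a condensate use the Born–Markov approximation. We remove this approximation for steady states and obtain the drag potential of an ideal reservoir at any coupling, drift velocity and degeneracy. In a wire, the Born approximation fails for an extended condensate even when the interaction energy is far below the electron temperature. The drag potential then has a different closed form, with a step across the condensate, and the force depends only on the peak density. The Born force can be too large or too small by any factor. We use the new potential to solve the pumped wire analytically in the hydrodynamic approximation. This gives the momentum shift, the energy shift, and a ratio of outgoing wave numbers that is independent of the pump and the polariton lifetime.

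## I. Introduction

A condensate acts as a potential for particles of another species that flow through it. The flow piles up on one side and is depleted on the other, and the resulting density gradient pushes on the condensate. Mukherjee, Bradley and Snoke [1] described this push by a real drag potential in the Gross–Pitaevskii equation. They applied it to experiments in which an electric current shifts the momentum and energy of a polariton condensate [2].

Alnatah *et al.* [3] recently extended that theory. They wrote the potential as a retarded response of the reservoir, included static screening and the effect of pumping and decay, and derived a friction coefficient. Both works use the Born–Markov approximation, expand to first order in the drift velocity, and find the state of the pumped wire numerically. Polaron dressing gives a separate drag mechanism [4], which we do not consider.

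In this paper we keep the Hamiltonian and the coherent-field description of Refs. [1,3], and treat the electrons exactly. The difference is more than a higher-order correction. In a wire the momentum is transferred by electrons that are nearly at rest, and an extended condensate reflects these completely, however small the coupling is compared with the temperature. The drag potential therefore changes already at second order in the coupling. Its new form is simple enough that the steady state of the pumped condensate can be found analytically.

Several ingredients are known for a prescribed barrier. The density step across a scatterer is Landauer's resistivity dipole [5]. The force in terms of a reflection coefficient has been used for impurities [6] and dark solitons [7], and semiclassical steady states around a moving defect appear in Ref. [8]. In plasma physics, linear Landau damping of a soliton [9] is known to be modified by reflected and trapped particles [10,11]. The hydraulic description of polariton flow is also established [12,13]. The new results here are the nonperturbative condensate drag potential, the determination of when and by how much the theory of Refs. [1,3] fails, and the self-consistent solution of the pumped wire.

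## II. Theory

### A. Exact drag potential

The polaritons interact with an ideal gas of electrons of mass $m_\phi$ through a contact coupling $g>0$. As in Refs. [1,3], the condensate is a classical field $\psi$ of density $n=|\psi|^2$, and noise is neglected. Each electron then has the Hamiltonian

$$H_e=K+W,\qquad K=\frac{\hat{\mathbf p}^2}{2m_\phi},\qquad W=gn. \tag{1}$$

The condensate feels the potential $gn_\phi$, where $n_\phi$ is the electron density. We write $gn_\phi=gn_0+V_d$, with $n_0$ the unperturbed density, and call $V_d$ the drag potential.

In a steady state $W$ is independent of time, even though polaritons are pumped, flow and decay. We take $W$ to be smooth and rapidly decaying. The electrons start in the state $\varrho_0=f(\hat{\mathbf p}-m_\phi\mathbf v)$, where $f$ is the Fermi function at temperature $T>0$ and $\mathbf v$ is the drift velocity.

Since $W\ge0$, there are no bound states, and the wave operator $\Omega=\lim_{t\to\infty}e^{-iH_et/\hbar}e^{iKt/\hbar}$ is unitary [14]. Because $\varrho_0$ commutes with $K$, the electron state tends to $\varrho=\Omega\varrho_0\Omega^\dagger$. In $D$ dimensions this gives

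$$V_d(\mathbf r)=g\int\frac{d^Dp}{(2\pi\hbar)^D}\,f(\mathbf p-m_\phi\mathbf v)\left(|\varphi_{\mathbf p}(\mathbf r)|^2-1\right), \tag{2}$$

where $\varphi_{\mathbf p}$ is the scattering state with incident wave $e^{i\mathbf p\cdot\mathbf r/\hbar}$. No expansion in $g$ or $v$ has been made.

We now specialize to a wire, with $W=W(x)$ and drift along $x$. This is the geometry simulated in Ref. [3]. It corresponds to the $q_y=0$ part of the kernel of Ref. [1], which dominates for a long condensate. Let $\Phi(p)$ be the drifting distribution integrated over transverse momentum, normalized by $\int\Phi\,dp=n_0$. Then

$$V_d(x)=g\int dp\,\Phi(p)\left(|\varphi_p(x)|^2-1\right). \tag{3}$$

Write $\Phi_{e,o}(p)=[\Phi(p)\pm\Phi(-p)]/2$ for the even and odd parts, and $R(p)$ for the reflection probability. The force on the condensate is $F=-\int n\,\partial_xV_d\,dx$, per unit width if the electrons are two-dimensional. Appendix A shows that

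$$F=\frac{4}{m_\phi}\int_0^\infty p^2R\,\Phi_o\,dp,\qquad V_d(\mp\infty)=\pm2g\int_0^\infty R\,\Phi_o\,dp. \tag{4}$$

For $p>0$, $\Phi_o$ has the sign of $v$. The force therefore points along the drift, however fast the polaritons themselves flow, and it cannot exceed the value obtained with $R=1$.

The potential also saturates. For a Boltzmann reservoir and any condensate,

$$0\le n_\phi(x)\le n_0\sqrt{e\,(1+2z^2)},\qquad z=v\sqrt{\frac{m_\phi}{2k_BT}}, \tag{5}$$

where $e$ is Euler's number. A potential linear in $n$ has no such bound.

### B. The Born limit

To first order in $W$, Eq. (3) gives the Fourier transform $\hat V_d(q)=g^2\chi(q)\hat n(q)$, with the Lindhard function

$$\chi(q)=\int dp\,\frac{\Phi(p)-\Phi(p+\hbar q)}{E_p-E_{p+\hbar q}+i0},\qquad E_p=\frac{p^2}{2m_\phi}. \tag{6}$$

This is the retarded potential of Ref. [3] for a static density. At long wavelengths $g^2\chi\to g^2\chi_v+i(\pi\kappa/2)\,\mathrm{sgn}\,q$, where

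$$\chi_v=m_\phi\,\mathrm P\!\!\int\frac{\Phi'(p)}{p}\,dp,\qquad \kappa=2m_\phi g^2\Phi'(0). \tag{7}$$

The Born potential and force are therefore

$$V_B=g^2\chi_vn-\frac\kappa2\,\mathrm P\!\!\int\frac{n(x')}{x-x'}\,dx',\qquad F_B=\frac\kappa2\int_0^\infty q\,|\hat n(q)|^2dq. \tag{8}$$

For a Boltzmann reservoir, with $\beta=1/k_BT$ and $\mathcal D$ the Dawson function,

$$\chi_v=-\beta n_0[1-2z\mathcal D(z)],\qquad \kappa=\frac{2}{\sqrt\pi}\,\beta g^2n_0\,z\,e^{-z^2}. \tag{9}$$

To first order in $z$, Eq. (8) is the long-wavelength form of Eq. (23) of Ref. [3]. Its odd part has the $1/|q|$ scattering kernel of Ref. [1].

Consider a condensate of length $L$ and peak density $n_m$, and put $W_m=gn_m$. The electrons responsible for $F_B$ have momenta of order $\hbar/L$. Perturbation theory for these electrons requires a small value of

$$\lambda=\frac{2m_\phi W_mL^2}{\hbar^2}=\frac{m_\phi g}{m_\psi U}\left(\frac L\xi\right)^2. \tag{10}$$

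Here $m_\psi$ is the polariton mass, $U$ is the polariton interaction, and $\xi=\hbar/\sqrt{2m_\psi Un_m}$ is the healing length.

The temperature does not enter this condition. Since $m_\phi/m_\psi\sim10^3$, a condensate longer than $\xi$ has $\lambda\gg1$ whenever $g$ is comparable to $U$. For example, $m_\phi=0.067\,m_e$, $L=10\ \mu$m and $W_m=10\ \mu$eV give $\lambda\approx2\times10^3$.

### C. Extended condensates

Appendix B shows that, as $L\to\infty$ at fixed shape and height, the electron distribution is carried along classical trajectories. For any profile the force tends to

$$F=\frac4{m_\phi}\int_0^{p_m}p^2\Phi_o(p)\,dp,\qquad p_m=\sqrt{2m_\phi W_m}. \tag{11}$$

It depends on the condensate only through $n_m$.

For a profile with a single hump we introduce a coordinate $\theta(x)$, which increases from $-\infty$ to $\infty$ and vanishes at the peak:

$$n=n_ms,\qquad s=\mathrm{sech}^2\theta,\qquad \tau=\tanh\theta. \tag{12}$$

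An electron with local momentum $p$ arrived with a momentum of magnitude $\sqrt{p^2+p_m^2s}$.

If $|p|>p_m|\tau|$, it passes over the peak, and the contributions of $\Phi_o$ cancel between $p$ and $-p$. If $|p|<p_m|\tau|$, it is reflected, and both signs of $p$ belong to electrons that entered from the same side. Hence

$$n_\phi=\int_{-\infty}^\infty\Phi_e\!\left(\sqrt{p^2+p_m^2s}\right)dp-2\int_0^{p_m\tau}\Phi_o\!\left(\sqrt{p^2+p_m^2s}\right)dp. \tag{13}$$

This holds at any drift, degeneracy and barrier height.

Now let the barrier be weak, so that $p_m$ is small compared with the scale on which $\Phi$ varies. The first integral becomes $n_0+\chi_vW$. In the second we use $\Phi_o(p)\simeq\Phi'(0)p$ together with $2\int_0^\tau\sqrt{y^2+s}\,dy=\tau+s\theta$. Up to terms of order $g^3$,

$$\boxed{\;V_d=g^2\chi_vn-\kappa n_m\Lambda(\theta),\qquad \Lambda=\tanh\theta+\theta\,\mathrm{sech}^2\theta,\qquad F=2\kappa n_m^2\;} \tag{14}$$

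Equations (8) and (14) are both of order $g^2$ and contain the same coefficients, yet they disagree. The limits $g\to0$ and $L\to\infty$ do not commute. The Born potential vanishes far from the condensate, whereas Eq. (14) has a step of height $2\kappa n_m$.

No rescaling of $g$ can repair the Born result, because the ratio

$$\frac{F_B}{F}=\frac1{4n_m^2}\int_0^\infty q\,|\hat n(q)|^2dq \tag{15}$$

depends on the shape. It equals $\pi/4$ for a Gaussian, but it can be arbitrarily large or small (Appendix C).

The crossover between the two regimes can be computed for $n=n_m\,\mathrm{sech}^2(x/L)$. When both $p_m$ and $\hbar/L$ are small on the scale of $\Phi$, Appendix C gives

$$\frac{F}{2\kappa n_m^2}=\frac{3\coth(b/2)}{2\pi^4\lambda^2}\left[\mathrm{Li}_4(-e^{-b})-\mathrm{Li}_4(-e^{b})\right],\qquad b=\pi\sqrt{4\lambda-1}. \tag{16}$$

As $\lambda\to0$ this tends to the Born value $6\zeta(3)/\pi^2\approx0.73$. For large $\lambda$ it equals $1-1/(30\lambda^2)$, up to exponentially small terms. At $\lambda=1$ it is already $0.975$.

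## III. Polariton drag effect

We use the pump and loss model of Ref. [1], with generation rate $P(x)$ and decay rate $\gamma$. We make the hydrodynamic approximation, in which quantum pressure is neglected. With flow velocity $u$, current $J=nu$, and condensate energy $\mu$ measured from $gn_0$, a steady state obeys

$$\mu=\tfrac12m_\psi u^2+V_\psi(x)+h,\qquad \frac{dJ}{dx}=P-\gamma n, \tag{17}$$

where $h=Un+V_d$ and $V_\psi$ is the external potential. We look for continuous solutions with a single hump. Equation (14) gives

$$h(\theta)=U_vn_m\,[s-\epsilon\Lambda(\theta)],\qquad U_v=U+g^2\chi_v,\qquad \epsilon=\kappa/U_v. \tag{18}$$

We assume $U_v>0$. The parameter $\epsilon$ is odd in the drift and need not be small. We take $\epsilon>0$, since the other sign follows by reflection.

### A. Steering of the outflow

Consider an open, flat wire, with $V_\psi=0$ and a localized pump. The current is negative far to the left and positive far to the right, so $u$ vanishes somewhere. Also $h\le\mu$ everywhere, by Eq. (17). It follows that $\mu=\max_\theta h$.

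Using $\Lambda'=2s(1-\theta\tau)$, we find

$$h'=-2U_vn_ms\,[\tau(1-\epsilon\theta)+\epsilon].$$

This vanishes when $\theta-\coth\theta=1/\epsilon$, which has one root on each half-line. The positive root is a minimum of $h$. The negative root $\theta=-a$ is the global maximum, since $h(-\infty)>h(+\infty)$. Evaluating $h$ there gives

$$\coth a-a=\frac1\epsilon,\qquad \mu=\kappa n_m\coth a=U_vn_m(1+\epsilon a). \tag{19}$$

In the tails $h(\pm\infty)=\mp\kappa n_m$. The wave numbers $k_\pm=m_\psi|u|/\hbar$ of the polaritons leaving to the right and left therefore satisfy

$$\frac{\hbar^2k_\pm^2}{2m_\psi}=\kappa n_m(\coth a\pm1),\qquad \boxed{\;\frac{k_+}{k_-}=e^{a}\;} \tag{20}$$

This ratio is fixed by $\epsilon$ alone. It is independent of the pump power, the pump shape and the lifetime. It starts as $1+\epsilon$ and saturates at $3.32$, where $a=\coth a$.

In the Born theory the potential vanishes at both ends, and the asymptotic wave numbers are equal. The emission angles in the two tails therefore distinguish the theories.

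### B. Momentum and energy shifts

Equation (17) now gives the current as a function of $\theta$:

$$J=n_m^{3/2}\sqrt{\frac{2U_v}{m_\psi}}\;\mathcal J(\theta),\qquad \mathcal J=\mathrm{sgn}(\theta+a)\,s\sqrt G,\qquad G=\tau^2+\epsilon(a+\Lambda). \tag{21}$$

Appendix D shows that, for every $\epsilon>0$, $\mathcal J$ has exactly two extrema. These are a minimum $\mathcal J_L<0$ at $\theta_L<-a$ and a maximum $\mathcal J_R>0$ at $\theta_R>0$. They are the sonic points, where $m_\psi u^2=n\,dh/dn$.

Let the pump spot be wide compared with $\xi$ and narrow compared with the decay length, so that loss inside it can be neglected. Then $J$ increases across the spot and decreases outside it. Its two extrema lie at the edges of the spot, which must therefore be the sonic points. The total pump rate $S=\int P\,dx$ fixes the peak density through

$$S=n_m^{3/2}\sqrt{\frac{2U_v}{m_\psi}}\;(\mathcal J_R-\mathcal J_L). \tag{22}$$

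The profile follows from

$$J(\theta)=J(\theta_L)+\int_{-\infty}^xP\,dx'\quad\text{(inside the spot)},\qquad dx=-\frac{J'(\theta)\,d\theta}{\gamma n_ms}\quad\text{(outside)}. \tag{23}$$

Both relations are monotonic. There is thus exactly one solution of this type for every $\epsilon$ and $S$, and Eqs. (19) and (22) give its energy.

The number of polaritons is $S/\gamma$. Their mean momentum $\bar p$ therefore obeys

$$S\bar p=\gamma\int m_\psi J\,dx=-\int_{\rm outside}m_\psi u\,dJ.$$

By Eq. (17), $m_\psi u\,dJ=d(m_\psi nu^2)+n\,dh$. This equals $U_vn_m^2\,d\Pi$, where

$$\Pi(\theta)=2sG+\tfrac12s^2-\tfrac12\epsilon\,(3\tau-\tau^3+s^2\theta).$$

Since $\Pi(\pm\infty)=\mp\epsilon$, we obtain

$$S\bar p=F+U_vn_m^2\,[\Pi(\theta_R)-\Pi(\theta_L)]. \tag{24}$$

The second term is the momentum that newly created polaritons acquire by joining the local flow. Appendix D shows that $\bar p$ has the sign of the drift for all $\epsilon$.

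For weak drag, define

$$A=\tfrac12\ln(2+\sqrt3),\qquad \mu_0=\left(\frac{27m_\psi U_v^2S^2}{32}\right)^{1/3}.$$

The expansion in Appendix E gives

$$\frac{\bar p}{\sqrt{2m_\psi\mu_0}}=\frac{\sqrt3}{4}(3+2A)\,\epsilon+O(\epsilon^3)\approx1.87\,\epsilon, \tag{25}$$

$$\frac{\mu}{\mu_0}=1+\left(\frac14+\frac A{\sqrt3}-\frac{2A^2}3\right)\epsilon^2+O(\epsilon^4)\approx1+0.34\,\epsilon^2. \tag{26}$$

The excitons at the pump spot also create a potential hill. Suppose it has height $V_0$, is flat across the spot, and falls monotonically to zero just outside. Then Eq. (22) is unchanged, and $V_0$ is added to $\mu$ and to both kinetic energies in Eq. (20). The difference $k_+^2-k_-^2$ is unaffected (Appendix D).

### C. Pumping near a closed end

In the experiment the pump lies near one end of the wire. We model that end by a smooth barrier $V_\psi\ge0$ just to the left of the spot, and neglect the loss on the barrier.

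The flow starts from rest at the foot of the barrier, and $h\le\mu$ everywhere, so Eq. (19) still holds. All the flux now leaves to the right, and $\mathcal J_L$ drops out of Eq. (22). With $\Lambda_*=1/\sqrt3+2A/3$, we find for either sign of the drift

$$\frac{\mu}{2^{2/3}\mu_0}=1-\Lambda_*\epsilon+(2\Lambda_*^2-A^2)\,\epsilon^2+O(\epsilon^3)\approx1-1.02\,\epsilon+1.63\,\epsilon^2. \tag{27}$$

For $\epsilon<0$ the hydrodynamic profile on the barrier needs an edge layer. The density there is exponentially small in $1/|\epsilon|$, and the layer does not enter Eq. (27).

The energy shift is now linear in the current. At a given $U_v$, which is even in $v$, a co-moving current lowers the energy and a counter-moving current raises it by a larger amount. An asymmetric shift was seen numerically in Ref. [1]; Eq. (27) gives one analytically.

## IV. Conclusion

For a coherent condensate in an ideal drifting reservoir, Eq. (2) is the exact steady-state drag potential, and the potentials of Refs. [1,3] are its Born limit. In a wire that limit requires $\lambda\ll1$. Extended condensates are described instead by Eq. (13), or by Eq. (14) when the barrier is weak. The latter gives an analytic steady state for the pumped wire at any ratio of drag to polariton interaction.

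The solution of Sec. III uses the hydrodynamic approximation, and we have not established its dynamical stability. Like the kernels of Refs. [1,3], our potential omits Coulomb forces and electron collisions. Equations (11)–(14) need a collision time longer than $m_\phi L/p_m$, and more frequent collisions can interrupt the reflection and restore a linear response. The mobility quoted in the preprint of Ref. [2] places that sample in the collisional regime, so we have not fitted its data. The assumptions are better met by a spin-polarized atomic Fermi gas flowing through a condensate, to which Sec. II applies directly.

## Appendix A: Force, step and saturation

For a scattering state define

$$\sigma=\frac{\hbar^2}{2m_\phi}|\varphi_p'|^2+(E_p-W)|\varphi_p|^2.$$

The Schrödinger equation gives $\sigma'=-W'|\varphi_p|^2$. For $p>0$ the limits of $\sigma$ at $x=\mp\infty$ are $2E_p(1\pm R)$, so

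$$\int W'|\varphi_p|^2dx=\frac{2p^2R}{m_\phi}.$$

For $p<0$ the sign is reversed, and $R$ is the same by unitarity. Integration by parts gives $F=\int n_\phi W'dx$, and the force in Eq. (4) follows.

Far to the left, the interference terms vanish on integration over $p$, by the Riemann–Lebesgue lemma. Thus

$$n_\phi(-\infty)=\int_0^\infty[\Phi(p)(1+R)+\Phi(-p)(1-R)]\,dp=n_0+2\int_0^\infty R\,\Phi_o\,dp.$$

The right side is treated in the same way.

To prove Eq. (5), note that for $0<\alpha<1$

$$(|p|-m_\phi|v|)^2\ge\alpha p^2-\frac{\alpha}{1-\alpha}m_\phi^2v^2.$$

A Boltzmann distribution therefore obeys

$$\Phi(p)\le \frac{n_0\,e^{\alpha z^2/(1-\alpha)}}{\sqrt{2\pi m_\phi k_BT}}\;e^{-\alpha\beta E_p}.$$

Completeness of the scattering states gives

$$\int e^{-\alpha\beta E_p}|\varphi_p(x)|^2dp=2\pi\hbar\,\langle x|e^{-\alpha\beta H_e}|x\rangle.$$

For $W\ge0$, the Feynman–Kac formula bounds this kernel by its free value. Hence $n_\phi\le n_0\,\alpha^{-1/2}e^{\alpha z^2/(1-\alpha)}$. Choosing $\alpha=1/(1+2z^2)$ gives Eq. (5) for $z\neq0$. For $z=0$ one lets $\alpha\to1$.

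## Appendix B: Limit of an extended condensate

Let $W(x)=w(X)$ with $X=x/L$, where $w\ge0$ is fixed, smooth and rapidly decaying. The electron state is $\varrho=\int\Phi(p)|\varphi_p\rangle\langle\varphi_p|\,dp$. Define its Husimi function

$$f_L(X,p)=\frac{\langle X,p|\varrho|X,p\rangle}{2\pi\hbar},$$

using Gaussian packets of width proportional to $\sqrt L$. Then $\int f_L\,dp$ is $n_\phi$ averaged over that width.

*Uniform bound.* For a fixed $E_0>0$ we have $\Phi(\pm p)\le C/(E_p+E_0)$. Since inversion reverses operator inequalities,

$$\varrho\le2\pi\hbar C\,(H_e+E_0)^{-1}\le2\pi\hbar C\,(K+E_0)^{-1}.$$

Thus $0\le f_L\le C'/(E_p+E_0)$ uniformly for large $L$. Weak limits $f_\infty$ exist along subsequences and are bounded functions. No density escapes to large $p$ or concentrates on a set of zero measure. In particular we may discard the critical energies of $w$, which have zero measure by Sard's theorem.

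*Transport.* In the variable $X$ the effective Planck constant is $\hbar/L$. For a smooth potential, weak limits of Husimi functions obey the classical Liouville equation [15]. Since $[H_e,\varrho]=0$, $f_\infty$ is constant along classical trajectories.

*Incoming values.* Fix an energy $E>0$ and consider the far-left region where $W<E/2$. There the Liouville–Green approximation has a uniform error $O(1/L)$ [16]. The right-moving part of $\varphi_p$ has squared amplitude $p/\sqrt{p^2-2m_\phi W}$ for $p>0$, and it is absent for $p<0$.

This factor is the Jacobian between the incident momentum $p_{\rm in}$ and the local momentum. Hence $f_\infty=\Phi(p_{\rm in})$ on trajectories entering from the left. The same holds on the right, and by transport it holds along every open trajectory.

For a single hump almost every trajectory is open. The limit is therefore unique, and integration over $p$ gives Eq. (13) as a weak limit in $X$.

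For a general profile, the force tends to $\iint f_\infty W'\,dx\,dp$. Along trajectories $dx\,dp=dE\,dt$, and $\int W'dt$ is the momentum lost by the electron. This is zero for closed orbits and for transmitted electrons. It is $2p_{\rm in}$ for reflected electrons, which are those with $|p_{\rm in}|<p_m$. Thus

$$F\to\int_0^{W_m}2p\,[\Phi(p)-\Phi(-p)]\,dE_p,$$

which is Eq. (11).

## Appendix C: Comparison with the Born force

For a plateau of length $L$ with smooth edges of width $d\ll L$, we have $|\hat n|^2\simeq4n_m^2\sin^2(qL/2)/q^2$ for $qd\ll1$. Equation (15) then grows as $\tfrac12\ln(L/d)$.

For the opposite case take the single hump

$$n=\frac{n_m}{M}\sum_{j=1}^M e^{-x^2/(2^jL)^2}.$$

Gaussian integration gives

$$\frac{F_B}{F}=\frac{\pi}{4M^2}\sum_{i,j=1}^M\mathrm{sech}[(i-j)\ln2]=O(1/M).$$

For the $\mathrm{sech}^2$ barrier put $y=2\pi pL/\hbar$. The reflection probability [17] can be written as

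$$R=\frac{1+\cosh b}{\cosh y+\cosh b}=\coth\frac b2\left[\frac1{e^{y-b}+1}-\frac1{e^{y+b}+1}\right].$$

Inserting $\Phi_o=\Phi'(0)p$ in Eq. (4) gives

$$\frac F{2\kappa n_m^2}=\frac1{4\pi^4\lambda^2}\int_0^\infty y^3R\,dy.$$

Equation (16) follows from $\int_0^\infty y^3(e^{y-b}+1)^{-1}dy=-6\,\mathrm{Li}_4(-e^b)$.

For small $\lambda$, $R\simeq2\pi^2\lambda^2/(\cosh y-1)$ and the integral is $24\pi^2\zeta(3)\lambda^2$. For large $\lambda$, up to exponentially small terms, it is

$$\frac{b^4}4+\frac{\pi^2b^2}2+\frac{7\pi^4}{60}=\pi^4\left(4\lambda^2-\frac2{15}\right).$$

## Appendix D: Sonic points

Let $c=\coth a>1$. By Eq. (19), $G/\epsilon=c\tau^2+\tau+(\theta+a)s$. Differentiation gives

$$(\mathcal J^2)'=6\epsilon s^3\tau\,Y,\qquad Y=\frac{(1-3\tau^2)(1+c\tau)}{3\tau s}-\theta-a,$$

$$Y'=-\frac{\tau^{-2}+3+4c\tau}{3s}.$$

At $\theta=0$, $(\mathcal J^2)'=2\epsilon\ne0$. For $\theta>0$, $Y$ decreases from $+\infty$ to $-\infty$ and has exactly one zero, $\theta_R$.

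For $\theta<0$, the function $\tau^{-2}+3+4c\tau$ increases with $\tau$. It equals $4-4c<0$ at $\tau=-1$, and $c^2-1>0$ at $\tau=-1/c$, which is $\theta=-a$. So $Y$ rises from $-\infty$ to a single maximum to the left of $-a$, and then decreases.

Since $Y(-a)=0$, there is exactly one further zero, $\theta_L<-a$. The zero at $-a$ is simple, so $\mathcal J$ passes through it with positive slope. This proves that $\mathcal J$ has exactly two extrema.

To find the sign of $\bar p$, write

$$S\bar p=\int_0^{J(\theta_R)}m_\psi u_R\,dJ-\int_0^{|J(\theta_L)|}m_\psi|u_L|\,dJ,$$

where $u_R$ and $u_L$ are the velocities on the two outer branches. For $\theta>0$ we have $G(\theta)-G(-\theta)=2\epsilon\Lambda>0$, so $\mathcal J(\theta)>|\mathcal J(-\theta)|$. The right branch therefore carries the larger total current. It also reaches any given current at a lower density, and hence at a higher speed. Both facts favor the first integral, so $\bar p>0$.

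Finally consider the exciton hill. Let $J(\theta)$ be the function in Eq. (21). On the right slope the current keeps the value $J(\theta_R)$, and Eq. (17) becomes

$$V_0-V_\psi(x)=\frac{m_\psi\,[J(\theta_R)^2-J(\theta)^2]}{2n^2}.$$

The right side increases from zero to infinity for $\theta>\theta_R$, so it determines a monotonic $\theta(x)$. Beyond the hill the squared current is $J(\theta)^2+2n^2V_0/m_\psi$, which decreases to zero as the loss equation requires. The left side is identical, so the solution inside the spot is unchanged.

## Appendix E: Weak-drag expansion

Equation (19) gives $\epsilon a=\epsilon^2+O(\epsilon^4)$. Regard $|\Lambda|$ as a function of $s$, with $d|\Lambda|/ds=|\theta|-1/|\tau|$. On the right and left sides,

$$\mathcal J^2=s^2\left[1-s\pm\epsilon|\Lambda|+\epsilon^2\right]+O(\epsilon^4).$$

At $\epsilon=0$ the maximum lies at $s=2/3$, where $|\tau|=1/\sqrt3$ and $|\theta|=A$. Its value is $4/27$ and its second derivative is $-2$. At this point $|\Lambda|=\Lambda_*$ and $d(s^2|\Lambda|)/ds=4A/3$. Maximizing to second order gives

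$$\mathcal J_{R,L}^2=\frac4{27}\left[1\pm3\Lambda_*\epsilon+3(1+A^2)\epsilon^2+O(\epsilon^3)\right].$$

For the open wire,

$$\mathcal J_R-\mathcal J_L=\frac4{3\sqrt3}\left[1+\left(\frac98+A^2-\frac{\sqrt3}2A\right)\epsilon^2+O(\epsilon^4)\right].$$

Using $n_m\propto(\mathcal J_R-\mathcal J_L)^{-2/3}$ in Eq. (19) gives Eq. (26). For the closed wire, $n_m\propto\mathcal J_R^{-2/3}$ gives Eq. (27).

The function $\Pi$ is stationary at the sonic points, so their displacement does not contribute to Eq. (24) at first order. Its first-order part is

$$\epsilon\left[2s\Lambda-\tfrac12(3\tau-\tau^3+s^2\theta)\right],$$

which equals $\pm2A\epsilon/3$ at the two sonic points. Hence $S\bar p=(1+2A/3)F$ to this order. Substituting $F=2\epsilon\mu_0n_m$ and $S=(4/3\sqrt3)\,n_m\sqrt{2\mu_0/m_\psi}$ gives Eq. (25).
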